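\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\independent}{\mathrel{\perp\mkern-11mu\perp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Hardness of Conditional Independence Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah and Peters showed that a test of conditional independence with level $\alpha$ over all null distributions having a Lebesgue density has power at most $\alpha$ at every alternative having a density. A short resampling argument is known for a weaker statement, in which the test must also be valid at discrete null distributions. We show that adding a little noise to the resampled points proves the full theorem. The proof bounds a single rejection probability by conditioning in two ways. It involves no discretisation and no approximation of the rejection region, and its only analytic ingredient is the continuity of translation in $L^1$.
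\end{abstract}

\section{Introduction}
Graphical models \citep{Lauritzen1996} and many methods of causal discovery \citep{Spirtes2000} rest on statements of the form ``$X$ is independent of $Y$ given $Z$'', so it matters whether such statements can be checked from data. The no-free-lunch theorem of \citet[Theorem~2]{ShahPeters2020} gives a negative answer for continuous data. Unless the null hypothesis is restricted further, no valid test does better, at any alternative, than one that ignores the observations.

There are two kinds of argument for results of this type. Those in \citep{ShahPeters2020,Neykov2021} prove the full theorem, by building a null distribution on a fine grid and then controlling how an arbitrary measurable test responds to it. Those in \citep{Kim2022,Angelopoulos2024} use resampling and are much shorter, but they assume more of the test and so prove less.

In this note we obtain the full theorem from an argument of the second kind. It covers every sample size, all dimensions, bounded and unbounded supports, and randomised tests. The null distribution that imitates a given alternative is simply a kernel density estimate of that alternative with a very small bandwidth.

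Sections~\ref{sec:ci} and~\ref{sec:tests} fix the setting, and Section~\ref{sec:related} describes earlier proofs and what we take from them. Section~\ref{sec:main} states the theorem and explains the idea, and Section~\ref{sec:discussion} contains some closing comments. The complete proof is in Appendix~\ref{app:proof}.

\subsection{Conditional independence}\label{sec:ci}
Let $V=(X,Y,Z)$ be a random vector in $\R^s$, where $s=d_X+d_Y+d_Z$ and the three blocks have dimensions $d_X,d_Y,d_Z\geq1$. We write $X\independent Y\mid Z$ when the conditional law of $(X,Y)$ given $Z$ is almost surely a product measure \citep{Dawid1979}.

For $M\in(0,\infty]$, put $D=(-M,M)^s$. Following \citep{ShahPeters2020}, we consider the distributions on $\R^s$ that have a Lebesgue density and whose support lies in $D$. Those with $X\independent Y\mid Z$ form the null hypothesis $\mathcal{P}_{0,M}$, and the others form the alternative $\mathcal{Q}_{0,M}$. When $M=\infty$ the support is unrestricted.

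\subsection{Statistical tests and notation}\label{sec:tests}
A possibly randomised test based on $n$ observations is a measurable map $\psi_n:(\R^s)^n\times[0,1]\to\{0,1\}$. For any distribution $P$ on $\R^s$, its rejection probability is
\[
\beta_n(P):=\pr\{\psi_n(V_1,\ldots,V_n;U)=1\},
\]
where $V_1,\ldots,V_n\sim P$ and $U\sim U[0,1]$ are independent. The test has \emph{valid level $\alpha$} for $\mathcal{P}_{0,M}$ if $\beta_n(P)\leq\alpha$ for every $P\in\mathcal{P}_{0,M}$.

\subsection{Related work}\label{sec:related}

\paragraph{Proofs of the full theorem}
\citet{ShahPeters2020} round the variables, store the digits of $X$ in low-order digits of $Z$, and add uniform noise to recover a density. They then approximate the rejection region by finitely many boxes. To control the resulting error they construct a large family of encodings and select one by the probabilistic method. \citet{Neykov2021} give a simpler proof, in which each bin for $Z$ is divided into sub-bins labelled by the bins for $(X,Y)$. This shows that the null is dense in Wasserstein distance, and a further argument is then needed to handle measurable tests. The use of noise small enough that a hidden label can still be read from $Z$ comes from these proofs.

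\paragraph{Resampling arguments}
The closest work to ours is that of \citet[Theorem~1]{Kim2022}; see also \citet[Section~13.3]{Angelopoulos2024}. It uses the \emph{sample--resample} technique of \citep{Barber2020,Barber2021}, which has a precursor in \citep[Example~1]{Gretton2012}. The empirical distribution of a large sample from the alternative satisfies conditional independence, because its $Z$-values are distinct. At the same time, $n$ draws from it are nearly a sample from the alternative. We use both observations.

An empirical distribution has no density, however, so this argument requires validity at discrete nulls. \citet[Remark~2]{Kim2022} point out that in this respect their result is weaker than that of Shah and Peters. The extra assumption is not automatic: a test may be altered to reject whenever the data are rational, without any change to its level over $\mathcal{P}_{0,M}$. Our contribution is to remove this assumption while keeping the proof short. The sampling scheme we use for this is the smoothed bootstrap \citep{Silverman1987}. We have not seen it applied to the present problem.

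\paragraph{Pointwise asymptotics}
\citet{Boeken2026} use topological methods to rule out consistent finite-precision tests. \citet{Sutherland2026} shows that no sequence of tests with pointwise asymptotic level is consistent against all alternatives. Her argument combines null densities that oscillate in $z$, a Riemann--Lebesgue lemma, and a tensorisation lemma for weak-$*$ convergence of bounded densities. This is another way of making nulls imitate an alternative at a fixed sample size. Our proof needs none of these ingredients.

\section{No-free-lunch by Noisy Resampling}\label{sec:main}

\begin{theorem}[{\citet[Theorem~2]{ShahPeters2020}}]\label{thm:nfl}
Let $n\in\mathbb{N}$, $\alpha\in[0,1]$ and $M\in(0,\infty]$. If a possibly randomised test $\psi_n$ has valid level $\alpha$ for $\mathcal{P}_{0,M}$, then $\beta_n(Q)\leq\alpha$ for every $Q\in\mathcal{Q}_{0,M}$.
\end{theorem}

The proof is in Appendix~\ref{app:proof}. Applying the theorem at each $n$, with $\alpha$ equal to the size of $\psi_n$, gives the asymptotic form \citep[Corollary~3]{ShahPeters2020}.

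\begin{corollary}
For every $M\in(0,\infty]$, every sequence of tests and every $Q\in\mathcal{Q}_{0,M}$,
\[
\limsup_{n\to\infty}\beta_n(Q)\leq\limsup_{n\to\infty}\sup_{P\in\mathcal{P}_{0,M}}\beta_n(P).
\]
\end{corollary}

\begin{remark}
Two variants follow by changing the noise in the proof.
\begin{enumerate}
\item[(i)] The noise coordinates may be i.i.d.\ with any density supported in $[-1,1]$. Choosing a $C^\infty$ density shows that validity is needed only at nulls with compactly supported $C^\infty$ densities.
\item[(ii)] Either or both of $X$ and $Y$ may be discrete, with counting measure replacing Lebesgue measure in those coordinates, as in \citep[Remark~4]{ShahPeters2020}. One adds noise to the continuous coordinates only. Lemma~\ref{lem:noise} is then applied conditionally on the discrete coordinates, followed by dominated convergence.
\end{enumerate}
\end{remark}

One might hope to avoid limits altogether, by writing the law of a sample from $Q$ as an exact mixture of laws of null samples. The following fact, proved in Appendix~\ref{app:exact} and not needed for Theorem~\ref{thm:nfl}, shows that this is impossible in general.

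\begin{proposition}\label{prop:exact}
For each $M\in(0,\infty]$ there are $Q\in\mathcal{Q}_{0,M}$ and a Borel set $S\subseteq\R^s$ such that $Q(S)=1$, while $P(S)<1$ for every $P\in\mathcal{P}_{0,M}$.
\end{proposition}

\subsection{Proof ideas of Theorem~\ref{thm:nfl}}
Draw $m$ points from $Q$ and place a cube of half-width $h$ around each. To produce an observation, choose a cube at random and then a uniform point in it. We feed $n$ such observations to the test and look at the experiment in two ways.

If the \emph{cubes} are held fixed and $h$ is small, the data are a sample from a null distribution. Indeed, $Z$ reveals which cube was chosen, and inside a cube the coordinates are independent.

If instead the \emph{choices} are held fixed and no cube is chosen twice, the data are a sample from $Q$ with a little noise added. Since $Q$ has a density, this noise has little effect on any test.

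The first view bounds the rejection probability above by about $\alpha$, and the second bounds it below by about $\beta_n(Q)$. Both errors vanish if we let $h\downarrow0$ first and $m\to\infty$ afterwards.

\section{Discussion}\label{sec:discussion}
A single null distribution that is close to $Q$ in Wasserstein distance may sit on a tiny set where the test behaves atypically. This is why the original proof has to approximate the rejection region and search among encodings. Here the centres of the cubes are drawn from $Q$ itself, so on average the nulls put their mass where $Q$ does. The only approximation left concerns one fixed integrable function, the joint density of a sample from $Q$, and does not involve the test.

Conditional independence enters the proof at one point only: it holds for an equal mixture of uniform distributions on cubes with disjoint $Z$-projections. The same proof therefore applies to any null hypothesis containing all such mixtures supported in $D$.

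\appendix

\section{Proof of Theorem~\ref{thm:nfl}}\label{app:proof}
Apart from elementary probability, we use only the standard fact that adding vanishing noise to a random vector with a density changes its law by a vanishing amount in total variation. It is stated and proved as Lemma~\ref{lem:noise} below.

\subsection{Main argument}
Fix $Q\in\mathcal{Q}_{0,M}$, an integer $m\geq n$ and $h>0$. Take mutually independent random variables
\begin{itemize}
\item $V_j=(X_j,Y_j,Z_j)\sim Q$, for $j=1,\ldots,m$;
\item $J_i$ uniform on $\{1,\ldots,m\}$ and $W_i$ uniform on $[-1,1]^s$, for $i=1,\ldots,n$;
\item $U$ uniform on $[0,1]$.
\end{itemize}
Set
\[
\tilde V_i:=V_{J_i}+hW_i,\qquad R:=\{\psi_n(\tilde V_1,\ldots,\tilde V_n;U)=1\}.
\]

\emph{Step 1: condition on $V_1,\ldots,V_m$.}
The $\tilde V_i$ are then i.i.d.\ from the equal mixture $P$ of the uniform distributions on the cubes $V_j+[-h,h]^s$. Let $G_h$ be the event that these cubes all lie in $D$ and that $\|Z_j-Z_k\|_\infty>2h$ for all $j\neq k$. On $G_h$, the distribution $P$ has a density and is supported in $D$. Moreover, under $P$ the value of $Z$ is within $h$ of exactly one $Z_j$, and given this value, $(X,Y)$ is uniform on the product set $(X_j+[-h,h]^{d_X})\times(Y_j+[-h,h]^{d_Y})$. Thus $P\in\mathcal{P}_{0,M}$ on $G_h$, and validity of the test gives
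\begin{equation}\label{eq:upper}
\pr(R)\leq\alpha+\pr(G_h^c).
\end{equation}

\emph{Step 2: condition on $J_1,\ldots,J_n$.}
By a union bound, these indices are distinct with probability at least $1-n^2/m$. Given any distinct values for them, the $\tilde V_i$ are i.i.d.\ from the law $Q_h$ of $V_1+hW_1$. Hence
\begin{equation}\label{eq:lower}
\pr(R)\geq\beta_n(Q_h)-n^2/m.
\end{equation}

\emph{Step 3: take limits.}
Keep $m$ fixed and let $h\downarrow0$. Almost surely the $V_j$ lie in the open set $D$, and the $Z_j$ are distinct because they have a density. So almost surely $G_h$ occurs for all small $h$, and $\pr(G_h^c)\to0$. Also $\beta_n(Q_h)\to\beta_n(Q)$, by Lemma~\ref{lem:noise} with $T=(V_1,\ldots,V_n)$ and $W=(W_1,\ldots,W_n)$, applied conditionally on $U$. Therefore \eqref{eq:upper} and \eqref{eq:lower} yield
\[
\beta_n(Q)\leq\alpha+n^2/m.
\]
Letting $m\to\infty$ completes the proof.\qed

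\subsection{Auxiliary lemma}
\begin{lemma}\label{lem:noise}
Let $T$ and $W$ be independent random vectors in $\R^k$, where $T$ has Lebesgue density $f$ and $\|W\|_\infty\leq1$. Then for every Borel set $B$,
\[
|\pr(T+hW\in B)-\pr(T\in B)|\leq\omega_f(h):=\sup_{\|w\|_\infty\leq h}\int|f(t-w)-f(t)|\,dt,
\]
and $\omega_f(h)\to0$ as $h\downarrow0$.
\end{lemma}
\begin{proof}
Given $hW=w$, the vector $T+hW$ has density $f(\cdot-w)$, which proves the inequality. If $g$ is continuous with compact support, then $\omega_g(h)\to0$ by uniform continuity. Such functions are dense in $L^1$, and $\omega_f(h)\leq\omega_g(h)+2\|f-g\|_1$, so $\omega_f(h)\to0$ as well.
\end{proof}

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}
We use the usual convolution proof of the theorem of \citet{Steinhaus1920} on difference sets. Fix $0<a<M$ and a closed, nowhere dense set $F\subset[0,a]$ of positive Lebesgue measure. Let $S=\{(x,y,z):x^{(1)}-y^{(1)}\in F\}$, where the superscript denotes the first coordinate. The set $S\cap[-a,a]^s$ has positive Lebesgue measure, and we take $Q$ to be uniform on it.

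Let $P\in\mathcal{P}_{0,M}$. Given $Z=z$, for $P$-almost every $z$, the variables $X^{(1)}$ and $Y^{(1)}$ are independent with some densities $f$ and $g$. The conditional density of their difference is therefore at least
\[
r(t):=\int f(t+y)\min\{g(y),1\}\,dy.
\]
The function $r$ has positive integral, and it is continuous because $|r(t+w)-r(t)|\leq\omega_f(|w|)$. Hence $\{r>0\}\setminus F$ is open and non-empty, and so $P(S\mid Z=z)<1$. Integrating over $z$ gives $P(S)<1$. Since $Q(S)=1$, this also shows that $Q\in\mathcal{Q}_{0,M}$.\qed

\end{document}
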